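\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=145mm,textheight=632pt,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\bC}{\mathbf C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cg}{\mathfrak g}
\newcommand{\cw}{\mathfrak w}
\newcommand{\cv}{\mathfrak v}
\newcommand{\ca}{\mathfrak a}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Nor}{Nor}
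\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dive}{div}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{Step~#1.}\enspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Rademacher and Alexandrov theorems in Carnot groups]
{Rademacher and Alexandrov theorems for surfaces in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when, in a Carnot group $\G$, rectifiability by $\bC^{m,1}_\G$-regular surfaces implies rectifiability by $\bC^{m+1}_\G$-regular surfaces, for every $m\ge1$ and in every dimension. For the tangent subgroup $\bW$, the implication holds if and only if $m+1$ is divisible by each of $1,2,\ldots,h$, where $h$ is the step of $\G/[\bW,\bW]$. For hypersurfaces it therefore holds at every order in $\bH^n$ with $n\ge2$, exactly for odd $m$ in $\bH^1$, and exactly when $6$ divides $m+1$ in the Engel group.

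We also prove an Alexandrov theorem for arbitrary closed sets. The points at which a closed set is touched from one side by a paraboloid form a $\bC^{1,1}_\G$-rectifiable set, and the same holds in higher codimension for several independent paraboloids. In codimension one this set is always $\bC^2_\G$-rectifiable if and only if the Engel group is not a quotient of $\G$.
\end{abstract}

\maketitle

\section{Introduction}

Two differentiation theorems underlie the Euclidean theory of higher-order rectifiability. The first comes from the theorems of Rademacher and Whitney: a submanifold of class $C^{m,1}$ is covered, up to a null set, by countably many submanifolds of class $C^{m+1}$; see \cite[3.1.15]{Fed} and \cite{AS}. The second is one-sided. By Alexandrov's theorem and its extensions due to Alberti \cite{Alb} and to Menne and Santilli \cite{MS}, the points at which a closed set can be touched by balls from $c$ independent directions form a $C^2$-rectifiable set of codimension $c$. Such theorems turn quadratic bounds into curvature, and they are basic tools in the second-order theory of varifolds \cite{Men}.

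In a Carnot group, submanifolds of low codimension are replaced by the regular surfaces of Franchi, Serapioni, and Serra Cassano \cite{FSSC}. Idu and Maiale \cite{IM} recently characterized rectifiability by regular surfaces of every class $(m,\alpha)$ through approximation by tubes, as Santilli \cite{San} had done in $\R^n$. They point out that their method does not identify class $(m,1)$ with class $(m+1,0)$. This leaves the first part of the following problem open; the second part is its one-sided companion.

\begin{problem}[Endpoint rectifiability]
In which Carnot groups, dimensions, and orders does rectifiability of class $(m,1)$ imply rectifiability of class $(m+1,0)$? When does a one-sided quadratic bound imply second-order rectifiability?
\end{problem}

For functions on the whole group, differentiation theorems go back to Pansu \cite{Pan}. Higher-order and Lusin-type versions are in \cite{AM,CPS}, and Alexandrov's theorem for H-convex functions in step two is in \cite{DGNT,GM,Mag}. Through the coarea formula these results describe almost every level set of a function, but they say nothing about a given surface, which is a null set. Nor can the question be moved to a model group, because a smooth hypersurface need not be covered by Lipschitz images of Carnot groups \cite{ALD20}. The closest earlier results concern first order. Julia, Nicolussi Golo, and Vittone \cite{JNGV23} proved that Lipschitz functions are tangentially differentiable on regular surfaces of codimension less than $n$ in $\bH^n$. Vittone \cite{Vit} proved Rademacher's theorem for intrinsic Lipschitz graphs in $\bH^n$, and that theorem fails in some other groups \cite{JNGV21}.

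In this paper we solve the problem in all Carnot groups. The answer is arithmetic. A tangent subgroup $\bW$ is graded but need not be generated by its first layer. Its generators have degrees $1,\ldots,h$ for some $h$, and a bound of order $m+1$ yields a derivative of order $m+1$ exactly when all these degrees divide $m+1$.

For the positive result we use that a surface with H\"older normal is close to its tangent coset on a range of scales that widens as the radius decreases, an observation also exploited in \cite{DFO}. Integration by parts on the tangent cosets shows that smoothed tangential derivatives form an approximate martingale on the surface. They converge weakly, and at Lebesgue points of the limit every blow-up solves a system with constant coefficients. Divisibility is what forces the solutions to be polynomials. No parametrization by a group is needed, and the isomorphism class of the tangent may vary from point to point. The counterexamples are built from a character of $\bW$ of higher degree, an idea taken from \cite{JNGV21}. Rough functions of such a character do not in general define regular intrinsic graphs, and we need two different constructions to overcome this.

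\subsection{Main results}

Let $\G$ be a Carnot group of dimension $N$ and homogeneous dimension $Q$. Fix $1\le k<N$, and set $c:=N-k$ and $s:=Q-c$. As in \cite{IM}, $\cV(\G,k)$ is the set of $k$-dimensional vertical subgroups that admit a homogeneous complement; we assume that it is not empty. A \emph{surface} is a $k$-dimensional $\G$-regular surface, and a set is \emph{rectifiable of class $(m,\alpha)$} if it is $\cH^s$-measurable and is covered, up to an $\cH^s$-null set, by countably many surfaces of class $(m,\alpha)$. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{definition}
The \emph{height} $h(\bW)$ of $\bW\in\cV(\G,k)$ is the step of the Carnot group $\G/[\bW,\bW]$. We set
\[
 \Lambda(\bW):=\lcm\bigl(1,2,\ldots,h(\bW)\bigr),\qquad
 h(\G,k):=\max\{h(\bW):\bW\in\cV(\G,k)\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $m\ge1$ and let $S$ be a surface of class $(m,1)$. Then the set of points $p\in S$ such that $\Lambda(T_pS)$ divides $m+1$ is rectifiable of class $(m+1,0)$.
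\end{theorem}

The divisibility condition is sharp for each individual tangent subgroup.

\begin{theorem}\label{thm:counter}
Let $m\ge1$ and $\bW\in\cV(\G,k)$, and suppose that $\Lambda(\bW)$ does not divide $m+1$. Then there are a surface $S$ of class $(m,1)$ and a compact set $\Gamma\subset S$ such that $\cH^s(\Gamma)>0$, $T_pS=\bW$ for every $p\in\Gamma$, and $\cH^s(\Gamma\cap S')=0$ for every surface $S'$ of class $(m+1,0)$.
\end{theorem}

Surfaces of class $(m+1,0)$ are of class $(m,1)$, so the two theorems give the following answer to the first question.

\begin{corollary}\label{cor:main}
Let $m\ge1$. Rectifiability of class $(m,1)$ and rectifiability of class $(m+1,0)$ are equivalent in dimension $k$ if and only if $m+1$ is divisible by each of $1,2,\ldots,h(\G,k)$.
\end{corollary}

\begin{example}
The following cases are read off from Lemma~\ref{lem:height}.
\begin{itemize}
\item In $\bH^n$ one has $h(\bW)=1$ unless the first layer of $\bW$ is Lagrangian, in which case $h(\bW)=2$. The two notions agree for all $m$ in codimension less than $n$. In codimension $n$ they agree exactly when $m$ is odd.
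\item In groups of step two they agree for every odd $m$, in every dimension.
\item For hypersurfaces in the free Carnot group of step $\iota$, they agree exactly when $\lcm(1,\ldots,\iota)$ divides $m+1$. In the Engel group they agree exactly when $m=5,11,17,\ldots$
\end{itemize}
\end{example}

We turn to one-sided bounds. For a closed set $A\subset\G$ and $p\in A$, let $\Nor(A,p)$ be the cone of linear functions $\ell$ of the first-layer coordinates such that, for some $M<\infty$,
\begin{equation}\label{eq:normal}
 \ell(p^{-1}q)\le M\,d(p,q)^2\qquad\text{for all }q\in A.
\end{equation}
It is enough to check this for $q$ near $p$. In particular, the cone contains $d_Hg(p)$ whenever $g\in\bC^{1,1}_\G$ and $g|_A$ has a local maximum at $p$. Let $A^{(k)}$ be the set of $p\in A$ for which there are $\ell_1,\ldots,\ell_c\in\Nor(A,p)$ whose common kernel belongs to $\cV(\G,k)$. For $c=1$ this only asks that $\Nor(A,p)\neq\{0\}$.

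\begin{theorem}\label{thm:alex}
For every closed set $A\subset\G$, the set $A^{(k)}$ is rectifiable of class $(1,1)$. It is rectifiable of class $(2,0)$ for every closed set $A$ if and only if $h(\G,k)\le2$. For $k=N-1$, this holds if and only if the Engel algebra is not a graded quotient of the Lie algebra of $\G$.
\end{theorem}

No assumption is made on the measure or the density of $A$. The next corollary concerns \emph{every} level set, so it cannot be reached by the coarea formula.

\begin{corollary}\label{cor:levels}
Let $k=N-1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\G$ has step two and $K\subset\G$ is closed and nonempty, then $\{d_{cc}(\cdot,K)=t\}$ is rectifiable of class $(2,0)$ for every $t>0$.
\item If $n\ge2$ and $u$ is a continuous H-convex function on $\bH^n$, then for every $t\in\R$ the set of points of $\{u=t\}$ at which $0$ is not a horizontal subgradient of $u$ is rectifiable of class $(2,0)$.
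\end{enumerate}
\end{corollary}

\begin{remark}
We do not treat the order $m=0$, at which surfaces would be replaced by intrinsic Lipschitz graphs. That case follows a different rule: Rademacher's theorem holds in $\bH^1$ although the height is two \cite{Vit}.
\end{remark}

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and states the results we quote. Section~\ref{sec:diff} proves a differentiation theorem for functions along surfaces and deduces Theorem~\ref{thm:main}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}, and Section~\ref{sec:alex} proves Theorem~\ref{thm:alex} and Corollary~\ref{cor:levels}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Carnot groups and regular surfaces}

We follow the conventions of \cite[Sections~2 and~3]{IM}. The Lie algebra is $\cg=\cg_1\oplus\cdots\oplus\cg_\iota$, and $\G$ is identified with $\cg$ by the exponential map. We write $\delta_r$ for the dilations, $d$ for a homogeneous distance, $\|x\|:=d(0,x)$, and $B_r(p)$ for open balls. Elements of $\cg$ act as left-invariant vector fields. The degree of a polynomial or of a left-invariant differential operator is always its homogeneous degree.

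A function belongs to $\bC^{m,\alpha}_\G$ if its left-invariant derivatives of degree at most $m$ are continuous and, when $\alpha>0$, those of degree $m$ are locally $\alpha$-H\"older for $d$. If $\alpha>0$ and $f\in\bC^{m,\alpha}_\G(\G)$ has compact support, then its Taylor polynomial $P_p$ of degree $m$ at $p$ satisfies
\begin{equation}\label{eq:taylor}
 |f(px)-P_p(x)|\le C\|x\|^{m+\alpha}\qquad\text{for all }p,x\in\G;
\end{equation}
see \cite[Theorem~1.42]{FS} and \cite[Theorem~2.13]{IM}.

A homogeneous subgroup is \emph{vertical} if it contains $[\G,\G]$. Let $\bW\in\cV(\G,k)$, with Lie algebra $\cw=\bigoplus_j\cw_j$. Every complement $\bV$ of $\bW$ has an abelian Lie algebra $\cv\subset\cg_1$ with $\cg_1=\cw_1\oplus\cv$ \cite[Proposition~2.8]{IM}. We fix a basis $V_1,\ld,V_c$ of $\cv$. For $x=wv$ with $w\in\bW$ and $v\in\bV$, we set $\pi(x):=w$ and let $\Pi(x)\in\R^c$ be the coordinates of $v$. Then $\Pi$ is a homomorphism and $\|w\|+\|v\|\le C\|x\|$. We write $|E|$ for the Haar measure of $E\subset\bW$.

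A \emph{surface of class $(m,\alpha)$}, $m\ge1$, is locally the zero set of a map $F\in[\bC^{m,\alpha}_\G]^c$ whose Pansu differential $d_HF(p)$ has kernel in $\cV(\G,k)$. At points of the surface this kernel is the tangent subgroup $T_pS$.

\subsection{Level sets as graphs}

Fix a splitting $\G=\bW\rtimes\bV$. Following \cite[Theorem~1.4]{Vit}, we call $F:\G\to\R^c$ \emph{admissible} if it is Lipschitz and, for some $\delta>0$,
\[
 \langle F(xv)-F(x),\Pi(v)\rangle\ge\delta\,|\Pi(v)|^2\qquad\text{for all }x\in\G,\ v\in\bV.
\]
This holds if $F-\Pi$ has a small Lipschitz constant.

\begin{lemma}\label{lem:graph}
Let $F$ be admissible and $S:=F^{-1}(0)$. Every coset $x\bV$ meets $S$ at exactly one point $\Phi(x)$, and
\begin{equation}\label{eq:distF}
 d(x,\Phi(x))\le C|F(x)|.
\end{equation}
The image $\sigma$ of the Haar measure of $\bW$ under $\Phi$ satisfies $C^{-1}r^s\le\sigma(B_r(p))\le Cr^s$ for $p\in S$ and $r>0$. In particular, $\sigma$ is doubling on $S$ and comparable to $\cH^s\res S$. If $S=p\bW'$ with $\bW'$ vertical, then $\sigma$ is the left translate by $p$ of a Haar measure of $\bW'$.
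\end{lemma}

\begin{proof}
On each coset, $F$ is a continuous strongly monotone map of $\R^c$, hence a bijection with Lipschitz inverse. This gives $\Phi$ and \eqref{eq:distF}. The action $w\mapsto\pi(gw)$ of $g\in\G$ on $\bW$ is a conjugation followed by a translation, so it preserves Haar measure. Hence $|\pi(B_r(p))|=Cr^s$ for all $p$ and $r$. By \eqref{eq:distF} there is $\eps>0$ such that
\[
 \pi(B_{\eps r}(p))\subset\pi(S\cap B_r(p))\subset\pi(B_r(p))\qquad\text{for }p\in S,
\]
which proves the bounds. Finally, $\sigma$ is invariant under all left translations that preserve $S$, and $\bW'$ is normal.
\end{proof}

Every surface has this form locally. Indeed, translate a given point to $0$, let $\bW$ be the tangent there, and normalize a defining map so that $d_HF(0)=\Pi$. Multiplying $F-\Pi$ by a cutoff at a small scale, we may assume that
\begin{equation}\label{eq:local}
 F=\Pi+\zeta,\qquad\text{$\zeta\in[\bC^{m,\alpha}_\G(\G)]^c$ has compact support and $\Lip\zeta$ is small.}
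\end{equation}

\subsection{Quoted results}

We use the following criterion of Idu and Maiale.

\begin{theorem}[{\cite[Theorem~1.2]{IM}}]\label{thm:IM}
Let $m\ge1$ and $\alpha\in[0,1]$. Let $E$ be a measurable set with $\cH^s(E)<\infty$ and positive lower $s$-density at almost all its points. Suppose that almost every $p\in E$ lies on a surface $S_p$ of class $(m,\alpha)$ such that
\[
 \cH^s\bigl(\{q\in E\cap B_r(p):d(q,S_p)>\lambda r^{m+\alpha}\}\bigr)=o(r^s),
\]
for some $\lambda$ if $\alpha>0$ and for every $\lambda>0$ if $\alpha=0$. Then $E$ is rectifiable of class $(m,\alpha)$.
\end{theorem}

\begin{corollary}\label{cor:IM}
Let $m\ge1$ and let $E$ be a Borel subset of a surface, or of the zero set of an admissible map. Suppose that for almost every $p\in E$ there is a polynomial map $H_p:\G\to\R^c$ with $H_p(p)=0$, $\ker d_HH_p(p)\in\cV(\G,k)$, and
\[
 H_p(q)=O(d(p,q)^{m+1}),\quad\text{respectively}\quad H_p(q)=o(d(p,q)^{m+1}),
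\]
as $q\to p$ in $E$. Then $E$ is rectifiable of class $(m,1)$, respectively $(m+1,0)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:graph}, $E$ is a countable union of pieces of finite measure with positive lower density almost everywhere. Near $p$, the zero set $S_p$ of $H_p$ is a surface of every class, and $d(q,S_p)\le C|H_p(q)|$ by \eqref{eq:local} and \eqref{eq:distF}. Apply Theorem~\ref{thm:IM}.
\end{proof}

We also need a theorem of Antonelli and Le Donne.

\begin{theorem}[{\cite{ALD22}}]\label{thm:ALD}
Let $Y_1,\ldots,Y_n$ generate the Lie algebra of a simply connected nilpotent Lie group. If a distribution $u$ satisfies $Y_i^{a_i}u=0$ for some integers $a_i\ge1$ and all $i$, then $u$ is a polynomial in exponential coordinates.
\end{theorem}

\subsection{The height of a subgroup}

The \emph{model filiform algebra} of step $j$ has a basis $V,Y_1,\ldots,Y_j$ whose only nonzero brackets are $[V,Y_i]=Y_{i+1}$. For $j=3$ it is the Engel algebra.

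\begin{lemma}\label{lem:height}
Let $\bW\in\cV(\G,k)$, and write $\ca:=\cw/[\cw,\cw]=\bigoplus_j\ca_j$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\ca_j\ne0$ exactly for $1\le j\le h(\bW)$. In particular, $\cw$ is generated by its first $h(\bW)$ layers.
\item The function $h$ is upper semicontinuous on $\cV(\G,k)$.
\item For $j\ge2$, one has $h(\G,N-1)\ge j$ if and only if the model filiform algebra of step $j$ is a graded quotient of $\cg$.
\end{enumerate}
\end{lemma}

\begin{proof}
The layers of $\cg/[\cw,\cw]$ are $\cv\oplus\ca_1,\ca_2,\ca_3,\ldots$ Since this algebra is stratified and $\cv$ and $\ca$ are abelian, $\ca_{j+1}=[\cv,\ca_j]$ for all $j\ge1$. This gives (i). The inequality $h(\bW)\le j$ means that $[\cw,\cw]\supset\cg_{j+1}$. This is a maximal rank condition, which gives (ii).

Let $\cv=\R V$ and $h(\bW)\ge j$. Choose a nonzero functional $\lambda$ on $\ca_j$, extended by zero to the other layers. The assignments $V\mapsto V$ and $a\mapsto\sum_{i=1}^j\lambda(\ad_V^{j-i}a)Y_i$ define a graded homomorphism from $\cg/[\cw,\cw]$ to the filiform algebra. It is onto because $\ca_j=\ad_V^{j-1}\ca_1$. Conversely, under a graded quotient map the preimage of the abelian ideal spanned by the $Y_i$ is a vertical hyperplane of height at least $j$.
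\end{proof}

\section{Differentiation along regular surfaces}\label{sec:diff}

Theorem~\ref{thm:main} follows by applying the next result to a defining function of the surface.

\begin{theorem}\label{thm:diff}
Let $S$ be a surface of class $(1,\alpha)$ with $0<\alpha\le1$. Let $m\ge1$ and $f\in\bC^{m,1}_\G(\G)$, and let $P_p$ be the Taylor polynomial of $f$ of degree $m$ at $p$. For $\cH^s$-almost every $p\in S$ such that $\Lambda(T_pS)$ divides $m+1$, there is a polynomial $R_p$, homogeneous of degree $m+1$, with
\[
 f(q)=P_p(p^{-1}q)+R_p(p^{-1}q)+o\bigl(d(p,q)^{m+1}\bigr)\qquad\text{as $q\to p$ in $S$.}
\]
\end{theorem}

\begin{proof}
Set $\gamma:=m+1$. The statement is local, so we assume that $f$ has compact support and that $S=F^{-1}(0)$ with $F$ as in \eqref{eq:local}, of class $(1,\alpha)$. Let $\Phi$ and $\sigma$ be given by Lemma~\ref{lem:graph}. For $p\in S$ write $\bW_p:=T_pS$, with Lie algebra $\cw_p$.

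\proofstep{1 (Smoothing)} Choose $\eta\in C_c^\infty(\G)$ with $\int P\eta=P(0)$ for all polynomials $P$ of degree at most $m$, and set
\[
 f_\rho(x):=\int f(x\,\delta_\rho y)\,\eta(y)\,dy=\rho^{-Q}\int f(z)\,\eta\bigl(\delta_{1/\rho}(x^{-1}z)\bigr)\,dz.
\]
This smoothing reproduces polynomials of degree at most $m$. To estimate a derivative of $f_\rho$ at a point, we subtract the Taylor polynomial of $f$ there, differentiate the kernel, and use \eqref{eq:taylor}. For every left-invariant operator $D$ homogeneous of degree $\gamma$ this gives
\begin{equation}\label{eq:smooth}
 |f_\rho-f|\le C\rho^\gamma,\qquad|Df_\rho|\le C,\qquad\Lip(Df_\rho)\le C/\rho.
\end{equation}

Let $L_p:\cw\to\cw_p$ be the linear isomorphism that is the identity on the higher layers and the projection along $\cv$ on the first layer. It is an $\alpha$-H\"older function of $p$. Fix a basis of $\cw$ made of homogeneous elements, and a word $Y_1\cdots Y_n$ of total degree $\gamma$ in this basis. Set
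\[
 D_p:=(L_pY_1)\cdots(L_pY_n),\qquad G_\rho(p):=(D_pf_\rho)(p)\qquad\text{for }p\in S.
\]
Thus $D_p$ is a left-invariant operator tangent to the cosets of $\bW_p$, and the functions $G_\rho$ are continuous and uniformly bounded. Let $D_p^*:=(-1)^n(L_pY_n)\cdots(L_pY_1)$.

\proofstep{2 (Comparison with the tangent coset)} The coset $p\bW_p$ is the zero set of the admissible map $x\mapsto d_HF(p)(p^{-1}x)$. Let $\Phi_p$ and $\sigma_p$ be its graph map and its measure; $\sigma_p$ is the translate of a Haar measure $\mu_p$ of $\bW_p$. If $w\in\pi(B_r(p))$, then $d(p,\Phi(w))\le Cr$ by \eqref{eq:distF}. Taylor's inequality for $F$, together with \eqref{eq:distF} for the coset, gives $d(\Phi(w),\Phi_p(w))\le Cr^{1+\alpha}$. Hence every Lipschitz function $\psi$ supported in $B_r(p)$ satisfies
\begin{equation}\label{eq:compare}
 \Bigl|\int\psi\,d\sigma-\int\psi\,d\sigma_p\Bigr|\le C\Lip(\psi)\,r^{1+\alpha}\,r^s.
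\end{equation}

Say that $\chi\in C_c^\infty(B_r(p))$ is \emph{adapted} to $B_r(p)$ if its left-invariant derivatives of degree $j\le\gamma$ are bounded by $Cr^{-j}$. For such $\chi$, with $p\in S$ and $0<\rho\le r$, we claim that
\begin{equation}\label{eq:key}
 \Bigl|\int\chi\,G_\rho\,d\sigma-\int(D_p^*\chi)\,f\,d\sigma_p\Bigr|
 \le Cr^s\Bigl(\frac{r^{1+\alpha}}\rho+\frac\rho r\Bigr).
\end{equation}
By \eqref{eq:smooth}, replacing $G_\rho$ by $D_pf_\rho$ changes the first integral by at most $Cr^{s+\alpha}$. The function $\chi D_pf_\rho$ is $(C/\rho)$-Lipschitz, so replacing $\sigma$ by $\sigma_p$ costs $Cr^{s+1+\alpha}/\rho$ by \eqref{eq:compare}. On the coset we may integrate by parts, and obtain $\int(D_p^*\chi)f_\rho\,d\sigma_p$. Replacing $f_\rho$ by $f$ costs $Cr^s(\rho/r)^\gamma$. This proves \eqref{eq:key}.

\proofstep{3 (Weak tangential derivatives)} Let $\chi$ be adapted to $B_R(p)$, and let $0<\rho\le R\le1$. Put
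\[
 \eps:=\alpha/3,\qquad r:=\rho^{1-\eps}R^\eps.
\]
Then $\rho/r=(\rho/R)^\eps$. Since $R\le1$, we also have
\[
 r^{1+\alpha}/\rho\le(R/\rho)^\eps(r/R)^\alpha=(\rho/R)^{(1-\eps)\alpha-\eps}\le(\rho/R)^\eps.
\]
Take a maximal $r$-separated subset $\{q_i\}$ of $S\cap B_R(p)$; it has at most $C(R/r)^s$ points. A standard partition of unity writes $\chi=\sum_i\chi_i$ on $S$, with $\chi_i$ adapted to $B_{2r}(q_i)$. We apply \eqref{eq:key} to each $\chi_i$ with $\rho$ and with $\rho/2$. The integrals over the cosets do not depend on $\rho$, so they cancel, and
\[
 \Bigl|\int\chi\,(G_\rho-G_{\rho/2})\,d\sigma\Bigr|\le C(\rho/R)^\eps R^s.
\]
These bounds are summable over dyadic $\rho$. Since the $G_\rho$ are uniformly bounded, $G_{2^{-j}}$ converges weakly$^*$ in $L^\infty(\sigma)$ to a function $G$, and
\begin{equation}\label{eq:limit}
 \Bigl|\int\chi\,(G_\rho-G)\,d\sigma\Bigr|\le C(\rho/R)^\eps R^s\qquad\text{for dyadic }\rho\le R.
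\end{equation}

\proofstep{4 (Blow-up)} There are finitely many words. Let $p$ be a Lebesgue point, with respect to $\sigma$, of all the corresponding functions $G$. Set
\[
 f_{p,R}(x):=R^{-\gamma}\bigl(f(p\,\delta_Rx)-P_p(\delta_Rx)\bigr).
\]
By \eqref{eq:taylor} for $f$ and for its horizontal derivatives, $|f_{p,R}(x)|\le C\|x\|^\gamma$ and $|\nabla_Hf_{p,R}(x)|\le C\|x\|^m$. Thus the family is locally uniformly Lipschitz.

Fix $\chi\in C_c^\infty(\G)$, put $\chi_R(x):=\chi(\delta_{1/R}(p^{-1}x))$, and choose a dyadic $\rho$ comparable to $R^{1+\alpha/2}$. Then \eqref{eq:limit} and \eqref{eq:key} give, as $R\downarrow0$,
\[
 R^{-s}\int\chi_R\,G\,d\sigma=R^{-s}\int(D_p^*\chi_R)\,f\,d\sigma_p+o(1)=\int(D_p^*\chi)\,f_{p,R}\,d\mu_p+o(1).
\]
In the last equality we used $D_pP_p=0$. The left-hand side tends to $G(p)\int\chi\,d\mu_p$, by the choice of $p$ and by \eqref{eq:compare}. Therefore every locally uniform limit $u$ of the restrictions $f_{p,R}|_{\bW_p}$, along a sequence $R\downarrow0$, satisfies
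\begin{equation}\label{eq:system}
 |u(x)|\le C\|x\|^\gamma,\qquad D_pu=G(p)\quad\text{in distributions on $\bW_p$, for every word.}
\end{equation}

\proofstep{5 (Rigidity)} Suppose now that $\Lambda(\bW_p)$ divides $\gamma$. By Lemma~\ref{lem:height}, $\cw_p$ is generated by the vectors $Y=L_pY'$, where $Y'$ is a basis element of degree $j\le h(\bW_p)$. For each of them $j$ divides $\gamma$, so $Y^{\gamma/j}$ is one of the operators $D_p$, and $Y^{\gamma/j+1}u=0$. By Theorem~\ref{thm:ALD}, $u$ is a polynomial. The bound in \eqref{eq:system}, used near $0$ and near infinity, makes it homogeneous of degree $\gamma$. The operators $D_p$ span all left-invariant operators of degree $\gamma$ on $\bW_p$, so the constants $G(p)$ determine $u$. Hence the whole family $f_{p,R}$ converges to $u$ on $\bW_p$.

Extend $u$ to a homogeneous polynomial $R_p$ on $\G$. For $q\in S$ and $R:=d(p,q)$, the point $x:=\delta_{1/R}(p^{-1}q)$ has norm one and lies within $CR^\alpha$ of $\bW_p$. By equicontinuity, $f_{p,R}(x)-R_p(x)\to0$ as $q\to p$. This is the assertion.
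\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $E$ in the statement is relatively open in $S$ by Lemma~\ref{lem:height}(ii). We may assume \eqref{eq:local} with $\zeta$ of class $(m,1)$. Since $S$ is of class $(1,1)$, Theorem~\ref{thm:diff} applies to the components of $\zeta$. For almost every $p\in E$ it gives a polynomial map
\[
 H_p(q):=\Pi(q)+P_p(p^{-1}q)+R_p(p^{-1}q)
\]
with $H_p(q)=F(q)+o(d(p,q)^{m+1})=o(d(p,q)^{m+1})$ on $S$. Moreover, $d_HH_p(p)=d_HF(p)$, because $R_p$ has degree $m+1\ge2$. Corollary~\ref{cor:IM} concludes the proof.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Blow-ups at density points}

Both constructions are tested against the following lemma.

\begin{lemma}\label{lem:blowup}
Let $E$ be a Borel subset of a surface $S$, and let $S'$ be a surface of class $(\gamma,0)$, $\gamma\ge1$. For $\cH^s$-almost every $p\in E\cap S'$ one has $T_pS'=T_pS$, and the following hold.
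\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\xi\in T_pS$ there are $q_r\in E\cap S'$ with $\delta_{1/r}(p^{-1}q_r)\to\xi$ as $r\downarrow0$.
\item If $H$ is a polynomial with $H(q)=O(d(p,q)^\gamma)$ on $E$ near $p$, then there is a polynomial $R$ on $T_pS$, homogeneous of degree $\gamma$ and possibly zero, such that $r^{-\gamma}H(q_r)\to R(\xi)$ for all $\xi$ and $q_r$ as in \textup{(a)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $S$ locally as in \eqref{eq:local}, and let $p$ be a density point of $E\cap S'$ for $\sigma$. For $\xi\in T_pS$ we have $F(p\,\delta_r\xi)=o(r)$. By Lemma~\ref{lem:graph}, the point $p\,\delta_r\xi$ lies within $o(r)$ of $S$, and hence within $o(r)$ of $E\cap S'$. This proves (a). A defining map of $S'$ vanishes at $q_r$, so its differential at $p$ vanishes on $\xi$. Thus $T_pS'=T_pS$.

Write $q=pwv$, with $w\in T_pS$ and $v$ in a complement. By the normal form of \cite[Lemma~4.5]{IM}, there is a polynomial map $\Psi$ such that $v=\Psi(w)+o(d(p,q)^\gamma)$ for $q\in S'$. Therefore $H(q)=\widetilde R(w)+o(d(p,q)^\gamma)$ on $S'$, where $\widetilde R(w):=H(pw\Psi(w))$ is a polynomial. If its lowest nonzero homogeneous component $\widetilde R_j$ had degree $j<\gamma$, then $r^{-j}H(q_r)$ would tend both to $\widetilde R_j(\xi)$ and to $0$, for every $\xi$. This is impossible, so (b) holds with $R:=\widetilde R_\gamma$.
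\end{proof}

For the rest of the section, $\bW$ and $m$ are as in Theorem~\ref{thm:counter}, $\gamma:=m+1$, and $\bV$ is a complement of $\bW$. Let $\nu$ be the least positive integer that does not divide $\gamma$. Then $2\le\nu\le h(\bW)$. By Lemma~\ref{lem:height}(i) there is a nonzero homomorphism
\[
 \lambda:\bW\to\R\qquad\text{with}\qquad\lambda(\delta_rw)=r^\nu\lambda(w).
\]
If $\gamma\ge3$, then $\gamma-1$ does not divide $\gamma$, so $\nu<\gamma$. If $\gamma=2$, then $\nu=3$. We treat these cases separately and write $v_x:=\exp(xV_1)$ for $x\in\R$.

\subsection{Surfaces with constant tangent}

\begin{proof}[Proof of Theorem~\ref{thm:counter} for $m\ge2$]
The number $\beta:=\gamma/\nu$ is larger than one and is not an integer. Consider the Weierstrass function
\[
 \varphi(t):=\sum_{j\ge0}2^{-j\beta}\bigl(\cos(2^jt)-1\bigr).
\]
It has bounded derivatives up to order $\lfloor\beta\rfloor$, and the last one is $(\beta-\lfloor\beta\rfloor)$-H\"older. Let $\varphi_t$ be its Taylor polynomial of order $\lfloor\beta\rfloor$ at $t$, and put $E_t(\tau):=\varphi(t+\tau)-\varphi_t(t+\tau)$. Then
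\begin{equation}\label{eq:weier}
 |E_t(\tau)|\le C|\tau|^\beta,\qquad|E_t'(\tau)|\le C|\tau|^{\beta-1},\qquad E_t(\tau)\ne o(|\tau|^\beta)
\end{equation}
for every $t$. To see the last property, take a Schwartz function $\psi$ whose Fourier transform is supported in $(1/2,2)$ and equals $1$ at $1$. All moments of $\psi$ vanish, so $|\int E_t(2^{-j}\tau)\psi(\tau)\,d\tau|=2^{-j\beta}/2$ for all $j\ge0$.

Define a polynomial $u$ on $\G$ by $u(vw):=\lambda(w)$ for $v\in\bV$ and $w\in\bW$; note the order of the factors. It is homogeneous of degree $\nu\ge2$, and $u(xw)=u(x)+\lambda(w)$ for $x\in\G$, $w\in\bW$. Let $e_1$ be the first basis vector of $\R^c$ and set
\[
 F:=\Pi-(\varphi\circ u)\,e_1.
\]
This map is $C^1$, it satisfies $YF=0$ for $Y\in\cw_1$, and $d_HF(0)=\Pi$. Hence the part $S_0$ of its zero set in a small ball around $0$ is a surface of class $(1,0)$, with tangent $\bW$ at every point.

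Fix $p\in S_0$ and set $t:=u(p)$. For $q\in S_0$ write $p^{-1}q=vw$ and $\tau:=u(q)-t$. Since $F(p)=F(q)=0$, we have $v=v_x$ with $x=\varphi(t+\tau)-\varphi(t)$. With $b(x):=u(pv_x)-u(p)$, it follows that
\[
 \tau=b\bigl(\varphi(t+\tau)-\varphi(t)\bigr)+\lambda(w).
\]
Since $V_1u(0)=0$, we can choose the ball so small that $|b'|\sup|\varphi'|\le1/2$ in the relevant range. Then
\begin{equation}\label{eq:tau}
 |\tau|\le2|\lambda(w)|\le Cd(p,q)^\nu,\qquad\tau=(\kappa+o(1))\lambda(w)\quad\text{as }q\to p,
\end{equation}
where $\kappa:=(1-b'(0)\varphi'(t))^{-1}\ne0$. The polynomial map $H_p:=\Pi-(\varphi_t\circ u)e_1$ has the same value and differential as $F$ at $p$. On $S_0$ it satisfies
\[
 H_p(q)=E_t(\tau)\,e_1=O(d(p,q)^{\nu\beta})=O(d(p,q)^\gamma).
\]
By Corollary~\ref{cor:IM}, $S_0$ is rectifiable of class $(m,1)$.

Suppose that $\cH^s(S_0\cap S')>0$ for a surface $S'$ of class $(\gamma,0)$. Choose $p$ as in Lemma~\ref{lem:blowup}, and apply that lemma to the first component of $H_p$. By \eqref{eq:tau}, $r^{-\nu}\tau(q_r)\to\kappa\lambda(\xi)$. By \eqref{eq:weier}, the functions $y\mapsto r^{-\gamma}E_t(r^\nu y)$ are locally uniformly Lipschitz. Thus
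\[
 r^{-\gamma}E_t\bigl(r^\nu\kappa\lambda(\xi)\bigr)\longrightarrow R(\xi)\qquad\text{for all }\xi\in\bW,
\]
with $R$ a homogeneous polynomial of degree $\gamma$. Take $Y\in\cw_\nu$ with $\kappa\lambda(\exp Y)=1$. The polynomial $y\mapsto R(\exp yY)$ is positively homogeneous of the non-integer degree $\beta$, so it vanishes. Choosing $\xi=\exp(\pm Y)$ gives $E_t(\tau)=o(|\tau|^\beta)$, which contradicts \eqref{eq:weier}.

Finally, choose a surface $S$ of class $(m,1)$ with $\cH^s(S\cap S_0)>0$. By Lemma~\ref{lem:blowup}, $T_pS=\bW$ almost everywhere on $S\cap S_0$. Any compact set of positive measure made of such points serves as $\Gamma$.
\end{proof}

\subsection{A Cantor construction at second order}

For $m=1$ the exponent $\gamma/\nu$ is $2/3$, and \eqref{eq:tau} is no longer available. We use instead staircases along a character that is updated at each generation.

\begin{proof}[Proof of Theorem~\ref{thm:counter} for $m=1$]
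Here $\nu=3$. For $y\in\R$, the map $\lambda_y(w):=\lambda(v_y^{-1}wv_y)$ is a nonzero homomorphism on $\bW$, linear in exponential coordinates. Let $p=wv_x$ and $q=w'v_{x'}$, with $w,w'\in\bW$, and put $\rho:=d(p,q)$ and $\omega:=\pi(p^{-1}q)=v_x^{-1}w^{-1}w'v_x$. Then $\|\omega\|\le C\rho$ and $\lambda_y(w')-\lambda_y(w)=\lambda(v_{y-x}^{-1}\,\omega\,v_{y-x})$. Expanding the conjugation, we obtain
\begin{align}
 |\lambda_y(w')-\lambda_y(w)-\lambda(\omega)|&\le C\bigl(|y-x|\rho^2+|y-x|^2\rho\bigr),\label{eq:conj1}\\
 |\lambda_y(w')-\lambda_y(w)|^{1/3}&\le C_0(\rho+|y-x|).\label{eq:conj2}
\end{align}

\proofstep{1 (Construction)} Let $\Theta(t):=\operatorname{dist}(t,2\Z)$ and $\eps_j:=2^{-j-2}$. Let $I_j$ be the union of the \emph{steps} $[i\eps_j^2,(i+1)\eps_j^2-\eps_j^3]$, $i\in\Z$, and let $\theta_j$ equal $\Theta(i\eps_j^2)$ on the $i$-th step. The complement of $I_j$ is periodic and has density $\eps_j$. We have $0\le\theta_j\le1$ and $|\theta_j-\Theta|\le\eps_j^2$ on $I_j$. Points $t,t'$ of different steps satisfy
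\begin{equation}\label{eq:steps}
 |t-t'|\ge\eps_j^3,\qquad|\theta_j(t)-\theta_j(t')|\le\min\{1,|t-t'|+\eps_j^2\}\le2|t-t'|^{2/3}.
\end{equation}

We define compact sets $K_j\subset\bW$ and locally constant functions $x_j:K_j\to\R$. Let $K_0$ be a closed ball and $x_0:=0$. For $j\ge1$ and a number $r_j>0$, set
\[
 t_j(w):=r_j^{-3}\lambda_{x_{j-1}(w)}(w),\qquad K_j:=\{w\in K_{j-1}:t_j(w)\in I_j\},\qquad x_j:=x_{j-1}+r_j^2\,\theta_j\circ t_j.
\]
The function $x_{j-1}$ takes finitely many values, so $|K_{j-1}\setminus K_j|\to\eps_j|K_{j-1}|$ as $r_j\downarrow0$, by the Riemann--Lebesgue lemma. Starting from $r_0:=1$, we choose $r_j$ so small that
\[
 |K_{j-1}\setminus K_j|\le2\eps_j|K_0|,\qquad r_j\le\eps_j/(4C_0),\qquad r_j\le\eps_{j-1}^2r_{j-1}.
\]
Then $K:=\bigcap_jK_j$ has positive measure. On $K$ the functions $x_j$ converge uniformly to a function $x$, with $0\le x-x_{j-1}\le2r_j^2$. The set $\Gamma:=\{wv_{x(w)}:w\in K\}$ is compact. It has $\cH^s(\Gamma)>0$, because $\pi(\Gamma)=K$ and $|\pi(B_r(p))|=Cr^s$.

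\proofstep{2 (The quadratic bound)} Let $p,q\in\Gamma$ lie over $w,w'\in K$, and let $\rho:=d(p,q)$. If $x_j(w)=x_j(w')$ for all $j$, then $\Pi(p^{-1}q)=0$. Otherwise let $j$ be the first index at which the two values differ. Put $y:=x_{j-1}(w)=x_{j-1}(w')$ and $\Delta:=|\lambda_y(w')-\lambda_y(w)|$. By \eqref{eq:steps} and \eqref{eq:conj2},
\[
 \eps_jr_j\le\Delta^{1/3}\le C_0\rho+2C_0r_j^2\le C_0\rho+\tfrac12\eps_jr_j.
\]
Hence
\begin{equation}\label{eq:sep}
 \eps_jr_j\le\Delta^{1/3}\le2C_0\rho.
\end{equation}
Using \eqref{eq:steps} again,
\[
 |\Pi(p^{-1}q)|=|x(w')-x(w)|\le2\Delta^{2/3}+2r_{j+1}^2\le4\Delta^{2/3}\le C\rho^2.
\]
This is the Whitney condition of class $(1,1)$ for the jet on $\Gamma$ with value $0$ and constant differential $\Pi$. The extension theorem of Vodopyanov and Pupyshev \cite{VP}, in the form \cite[Theorem~4.3]{IM}, gives $F\in[\bC^{1,1}_\G(\G)]^c$ with $F=0$ and $d_HF=\Pi$ on $\Gamma$. Near $\Gamma$, the zero set of $F$ is a surface $S$ of class $(1,1)$ whose tangent on $\Gamma$ is $\bW$.

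\proofstep{3 (Unrectifiability)} Suppose that $\cH^s(\Gamma\cap S')>0$ for a surface $S'$ of class $(2,0)$. Choose $p=wv_{x(w)}$ as in Lemma~\ref{lem:blowup}, and apply the lemma to the first component of $q\mapsto\Pi(p^{-1}q)$. Pass to a subsequence of indices along which $t_j(w)\to t_\infty$ modulo $2$.

Given $\xi\in\bW$, let $w_j\in K$ be the projection of the point $q_{r_j}$ from Lemma~\ref{lem:blowup}(a). Then $d(p,q_{r_j})=O(r_j)=o(\eps_{j-1}r_{j-1})$. By \eqref{eq:sep}, $x_{j-1}(w_j)=x_{j-1}(w)$ for large $j$. By \eqref{eq:conj1}, $t_j(w_j)-t_j(w)\to\lambda(\xi)$. Since $r_{j+1}/r_j\to0$, we get
\[
 R(\xi)=\lim_jr_j^{-2}\bigl(x(w_j)-x(w)\bigr)=\Theta\bigl(t_\infty+\lambda(\xi)\bigr)-\Theta(t_\infty).
\]
The right-hand side is a bounded nonconstant function of $\xi$, so it is not a polynomial. This contradiction completes the proof.
\end{proof}

\section{Second-order rectifiability of closed sets}\label{sec:alex}

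\subsection{From one-sided to two-sided bounds}

As in the Euclidean setting, we begin by taking the envelope of the touching paraboloids. We then differentiate along horizontal curves in its zero set. The point is that these curves can be chosen so that their flow distorts the surface measure by a bounded factor.

\begin{proof}[Proof of Theorem~\ref{thm:alex}]
We first show that $A^{(k)}$ is rectifiable of class $(1,1)$.

\proofstep{1 (Reduction)} The linear maps $\ell=(\ell_1,\ldots,\ell_c):\cg_1\to\R^c$ whose kernel in $\G$ belongs to $\cV(\G,k)$ form an open set. Each of them equals $\Pi$ for some splitting and some basis of $\cv$. We cover this open set by countably many closed balls $\{|\ell-\Pi|\le\eta\}$ contained in it, where $\eta>0$ is small in terms of the corresponding splitting. For a fixed ball and a fixed $M$, the points $p\in A$ at which some $\ell$ in the ball satisfies \eqref{eq:normal} componentwise form a closed set. Hence $A^{(k)}$ is a countable union of such closed sets.

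Fix a nonnegative function $\varrho\in\bC^{1,1}_\G(\G)$ with compact support that is comparable to $\|x\|^2$ on $\overline B_1(0)$, for instance a cutoff times the square of a homogeneous norm that is smooth away from $0$. A dilation makes $M$ as small as we wish. After dilating and subdividing, it is therefore enough to consider a compact set $K$ of diameter at most one with the following property. For each $p\in K$ there is $\ell_p$ with $|\ell_p-\Pi|\le\eta$ such that the functions
\[
 b_{p,i}(x):=\ell_{p,i}(p^{-1}x)-\eta\,\varrho(p^{-1}x),\qquad i=1,\ldots,c,
\]
are nonpositive on $K$.

\proofstep{2 (The envelope)} Put $F_i:=\sup_{p\in K}b_{p,i}$. Then $F=(F_1,\ldots,F_c)$ vanishes on $K$. By \eqref{eq:taylor} for $\varrho$, the following bounds hold uniformly for the functions $b_{p,i}$, and hence for $F_i$:
\begin{gather}
 \Lip(F_i-\Pi_i)\le C\eta,\label{eq:F1}\\
 |F_i(xg)-F_i(x)|\le C\|g\|^2\qquad\text{for }g\in[\G,\G],\label{eq:F2}\\
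 F_i(x\exp Y)+F_i(x\exp(-Y))-2F_i(x)\ge-C|Y|^2\qquad\text{for }Y\in\cg_1.\label{eq:F3}
\end{gather}
In particular $F$ is admissible; let $\Phi$ be its graph map. Let $F^\eps$ be the average of the left translates $x\mapsto F(y^{-1}x)$ against a smooth probability density supported in $B_\eps(0)$. These maps are smooth, converge to $F$ locally uniformly, and satisfy the same three bounds. Thus
\begin{equation}\label{eq:Feps}
 |ZF^\eps|\le C|Z|\quad\text{for }Z\in\cg_2,\qquad Y^2F_i^\eps\ge-C|Y|^2\quad\text{for }Y\in\cg_1.
\end{equation}
Let $S_\eps$, $\Phi_\eps$, and $\sigma_\eps$ be given by Lemma~\ref{lem:graph} for $F^\eps$. The constants below do not depend on $\eps$.

\proofstep{3 (A tangential flow)} Fix $X\in\cw_1$. The matrix $\mathsf M:=(V_jF_i^\eps)_{i,j}$ is within $C\eta$ of the identity. Set
\[
 J:=\det\mathsf M,\qquad a:=-\mathsf M^{-1}XF^\eps,\qquad\widehat X:=X+\sum_ja_jV_j.
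\]
The field $\widehat X$ is horizontal, bounded, and tangent to the level sets of $F^\eps$. Let $\mathsf C_{ij}$ be the cofactors of $\mathsf M$. Since the $V_j$ commute, the Piola identity gives $\sum_jV_j\mathsf C_{ij}=0$. Left-invariant fields are divergence-free, so
\[
 \dive(J\widehat X)=XJ-\sum_{i,j}V_j\bigl(\mathsf C_{ij}\,XF_i^\eps\bigr)=\sum_{i,j}\mathsf C_{ij}\,[X,V_j]F_i^\eps.
\]
This is bounded by \eqref{eq:Feps}. The diffeomorphism $(\pi,F^\eps):\G\to\bW\times\R^c$ carries $J\,dx$ to a product of Haar measures. In these coordinates $\widehat X$ is a family of vector fields on $\bW$ with bounded divergence. Hence the flow $\xi_t$ of $\widehat X$ on $S_\eps$ changes $\sigma_\eps$ by a bounded factor for $|t|\le1$.

Along an orbit, write $a(t)$ for the value of $a$, and $Y_t:=X+\sum_ja_j(t)V_j\in\cg_1$. Differentiating the identity $F^\eps(\xi_t(q))=0$ twice gives
\[
 \mathsf M\,\dot a=-\kappa,\qquad\kappa_i(t):=(Y_t^2F_i^\eps)(\xi_t(q))\ge-C.
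\]
Let $|\cdot|_1$ be the $\ell^1$-norm. For small $\eta$ we have $|\dot a+\kappa|_1\le\frac12|\kappa|_1$, and so $\sum_j\dot a_j\le C-\frac12|\kappa|_1$. Since $a$ is bounded, integration gives
\begin{equation}\label{eq:BV}
 \int_{-2}^2|\dot a(t)|\,dt\le C\qquad\text{along every orbit.}
\end{equation}

\proofstep{4 (A maximal inequality)} For $q\in S_\eps$ let $\cM_\eps(q):=\sup_{0<t\le1}t^{-1}\int_{-t}^t|\dot a|$, computed along the orbit of $q$. By \eqref{eq:BV} and the one-dimensional maximal theorem, the set of $t\in[-1,1]$ with $\cM_\eps(\xi_t(q))>\vartheta$ has length at most $C/\vartheta$. Let $B$ be a ball containing a neighborhood of $K$, and let $B'$ be a larger ball containing $\xi_t(B)$ for $|t|\le1$. By Step~3 and Fubini's theorem,
\[
 \sigma_\eps\bigl(B\cap\{\cM_\eps>\vartheta\}\bigr)\le C\int_{-1}^1\sigma_\eps\bigl(\{q\in B':\cM_\eps(\xi_t(q))>\vartheta\}\bigr)\,dt\le\frac C\vartheta.
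\]

Suppose that $\cM_\eps(q)\le\vartheta$ and $|t|\le1$. The first-layer component of $q^{-1}\xi_t(q)$ is $\int_0^tY_\tau\,d\tau=tY_0+y$, where $|y|\le C\min\{\vartheta t^2,|t|\}$. Also $d(q,\xi_t(q))\le C|t|$. Therefore $\xi_t(q)=q\exp(tY_0)\,g\exp(y)$ with $g\in[\G,\G]$ and $\|g\|\le C|t|$. From \eqref{eq:F1} and \eqref{eq:F2} we obtain
\begin{equation}\label{eq:line}
 |F^\eps(q\exp(tY_0))|\le C(1+\vartheta)\,t^2\qquad\text{for }|t|\le1.
\end{equation}

Let $\eps\downarrow0$ along a sequence. By \eqref{eq:distF}, $\Phi_\eps\to\Phi$ uniformly on $\pi(K)$. By Fatou's lemma, $\liminf\cM_\eps(\Phi_\eps(w))<\infty$ for almost every $w\in\pi(K)$. For such $w$ we pass to the limit in \eqref{eq:line} along a subsequence. In view of Lemma~\ref{lem:graph}, for $\cH^s$-almost every $p\in K$ there are $X'\in X+\cv$ and $C_p<\infty$ with
\begin{equation}\label{eq:line2}
 |F(p\exp(tX'))|\le C_pt^2\qquad\text{for }|t|\le1.
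\end{equation}

\proofstep{5 (The two-sided bound)} Fix $p\in K$ at which \eqref{eq:line2} holds for every $X$ in a basis of $\cw_1$, and let $\bW_p$ be the kernel of $\ell_p$ in $\G$. Since $F_i\ge b_{p,i}$,
\begin{equation}\label{eq:lower}
 F_i(px)\ge\ell_{p,i}(x)-C\|x\|^2\qquad\text{for }\|x\|\le1.
\end{equation}
Using both signs of $t$ in \eqref{eq:line2}, we get $\ell_p(X')=0$. So the vectors $X'$ form a basis of the first layer of $\bW_p$.

Set $f(y):=F_i(p\exp y)$ for $y\in\cg_1$. The products $\exp(y+y')\exp(\pm(y-y'))$ differ from $\exp(2y)$ and $\exp(2y')$ by elements of $[\G,\G]$ of norm at most $C(|y|+|y'|)$. Hence \eqref{eq:F2} and \eqref{eq:F3} give
\[
 2f(y+y')\le f(2y)+f(2y')+C(|y|+|y'|)^2.
\]
Induction on the number of basis vectors and \eqref{eq:line2} show that $f(y)\le C_p|y|^2$ for small $y$ in the first layer of $\bW_p$. Together with \eqref{eq:F2} and \eqref{eq:lower}, this yields $|F(px)|\le C_p\|x\|^2$ for small $x\in\bW_p$.

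Let $q\in K$ be close to $p$, and write $q=pxv$ with $x\in\bW_p$ and $v\in\bV$. Then $q=\Phi(px)$, so \eqref{eq:distF} gives
\[
 |\ell_p(p^{-1}q)|\le C\|v\|\le C|F(px)|\le C_p\,d(p,q)^2.
\]
By Corollary~\ref{cor:IM}, $K$ is rectifiable of class $(1,1)$.

\proofstep{6 (Conclusion)} If $h(\G,k)\le2$, then Theorem~\ref{thm:main} with $m=1$ upgrades class $(1,1)$ to class $(2,0)$. If $h(\G,k)\ge3$, let $\Gamma$ be given by Theorem~\ref{thm:counter} with $m=1$. It is a compact subset of a surface of class $(1,1)$, so $\Gamma^{(k)}=\Gamma$ by Taylor's inequality, and it is not rectifiable of class $(2,0)$. The last assertion of the theorem is Lemma~\ref{lem:height}(iii).
\end{proof}

\subsection{Distance functions and convex functions}

Groups of step two have $h(\G,k)\le2$, so it remains to produce normals. The estimate \eqref{eq:semi} below is related to the horizontal semiconcavity studied in \cite{DLZ}.

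\begin{proof}[Proof of Corollary~\ref{cor:levels}\,\textup{(i)}]
We claim that for every $p\ne0$ there is a nonzero linear function $\ell$ of the first layer with
\begin{equation}\label{eq:semi}
 d_{cc}(0,pq)^2\le d_{cc}(0,p)^2+\ell(q)+C\|q\|^2\qquad\text{for all }q\in\G.
\end{equation}
Granting this, let $p$ belong to the level set $A$, and translate a nearest point of $K$ to $0$. Then $d_{cc}(0,\cdot)\ge t$ on $A$, with equality at $p$. So $-\ell\in\Nor(A,p)$, and Theorem~\ref{thm:alex} applies.

The endpoint of the curve from $0$ with control $u\in L^2([0,1];\cg_1)$ is $\cE(u)=(\int u,\cB(u,u))$, where $\cB$ is the symmetric bilinear map with $\cB(u,u)=\frac12\iint_{\tau<t}[u(\tau),u(t)]$. Write $p=(x,z)$, and let $u$ minimize $\|u\|_2^2$ subject to $\cE(u)=p$. Length minimizers in step two are smooth \cite[Chapter~12]{ABB}, so $u$ is continuous and $u(1)\ne0$.

The map $v\mapsto(D\cE(u)v,\langle u,v\rangle)$ has finite-dimensional, hence closed, range. Test it on $v=\delta^{-1}\mathbf 1_{[1-\delta,1]}\,y$ and let $\delta\downarrow0$. We find controls $v_y$, linear in $y\in\cg_1$, with
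\[
 D\cE(u)v_y=(y,\tfrac12[x,y]),\qquad\langle u,v_y\rangle=\langle u(1),y\rangle.
\]
Let $Z_1,\ldots,Z_n$ list the brackets $[X,Y]$ of all ordered pairs from a basis of $\cg_1$; their nonnegative combinations fill $\cg_2$. For a finite sum $v=\sum_{l\ge1}\alpha_l(\cos(2\pi lt)X+\sin(2\pi lt)Y)$ one has $\cB(v,v)=\sum_l\alpha_l^2(4\pi l)^{-1}[X,Y]$. These controls form an infinite-dimensional space. We can therefore choose $v_1,\ldots,v_n$ inductively, with $\cB(v_i,v_i)=Z_i$ and subject to the finitely many linear conditions
\[
 D\cE(u)v_i=0,\qquad\langle u,v_i\rangle=0,\qquad\cB(v_i,v_y)=0\ \ (y\in\cg_1),\qquad\cB(v_i,v_j)=0\ \ (j<i).
\]
Given $q=(y,z')$, write $z'-\cB(v_y,v_y)=\sum_is_i^2Z_i$ with $\sum_is_i^2\le C\|q\|^2$. The control $u+v_y+\sum_is_iv_i$ has endpoint $pq$, and its squared norm is at most $\|u\|_2^2+2\langle u(1),y\rangle+C\|q\|^2$. This proves \eqref{eq:semi}.
\end{proof}

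Recall that $u$ is \emph{H-convex} if it is convex on horizontal lines. A \emph{horizontal subgradient} at $p$ is a linear function $\ell$ with $u(p\exp y)\ge u(p)+\ell(y)$ for all $y\in\cg_1$. Continuous H-convex functions on Heisenberg groups are locally Lipschitz, and at almost every point they have a Taylor expansion of degree two \cite{DGNT,GM,Mag}. Subgradients exist at every point, as limits of Pansu differentials.

\begin{proof}[Proof of Corollary~\ref{cor:levels}\,\textup{(ii)}]
Assume $t=0$, and let $p_0\in\{u=0\}$ be a point at which $0$ is not a subgradient. The sets of subgradients are compact and convex, and they depend upper semicontinuously on the point. So there are $V\in\cg_1$ and $\delta>0$ with $\ell(V)\ge\delta$ for all subgradients $\ell$ at points near $p_0$. After a unitary change of coordinates, $V$ is a multiple of $X_1$. The proof of Lemma~\ref{lem:graph} applies near $p_0$. It shows that $\{u=0\}$ is locally a graph $\{w\exp(\phi(w)V)\}$ over an open subset of $\bW=\{x_1=0\}$, with $\phi$ continuous, and that $\cH^s$ on the graph is comparable to the image of Haar measure.

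The fields $X_j,Y_j$ with $j\ge2$ commute with $V$ and generate a copy of $\bH^{n-1}$, which contains the center $\exp(\R Z)$. If $Y$ lies in their span, then $u$ is convex on each plane $w\exp(\R Y+\R V)$. Hence $-\phi$ is H-convex on the cosets of $\bH^{n-1}$ in $\bW$. By the second-order expansion on these cosets and Fubini's theorem, $\phi(w\exp(\tau Z))-\phi(w)=O(|\tau|)$ for almost every $w$. Since $u$ is locally Lipschitz, the graph is covered, up to a null set, by countably many compact sets $A$ on each of which
\[
 |u(q\exp(\tau Z))|\le M|\tau|\qquad\text{for }q\in A,\ |\tau|\le1/M.
\]
Let $p,q\in A$ be close, and let $\ell\ne0$ be a subgradient at $p$. Write $p\exp y=q\exp(\tau Z)$ with $y\in\cg_1$ and $|\tau|\le Cd(p,q)^2$. Then
\[
 \ell(p^{-1}q)=\ell(y)\le u(p\exp y)\le M|\tau|\le CM\,d(p,q)^2.
\]
Thus $A=A^{(N-1)}$, and Theorem~\ref{thm:alex} concludes the proof.
\end{proof}

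\end{document}
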